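\documentclass[12pt]{article}

\usepackage{amsmath, amssymb}
\usepackage{tikz}

\def\spec{\mathrm{Spec}\,}
\def\tr{\mathrm{tr}\,}
\def\rr{\mathbb{R}}
\def\mt{\widetilde{M}}
\def\eop{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title{\bf Isospectral billiards without finite projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known pairs of connected isospectral planar billiards are made of at
least seven tiles, and all of them come from point-block duality in a finite
projective space. We construct Dirichlet and Neumann isospectral simple
polygons of a different origin, by unfolding a tile that has a rotation
symmetry but no mirror symmetry. There are such pairs with any even number
of tiles, and in the smallest case the two billiards are the doubles of one
polygon across two of its sides. For a generic tile we prove that no
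unfolding of the billiards, from any polygon, admits a transplantation
matrix. This answers a question of Giraud. We also give the relations between
the eigenfunctions, Green functions and orbits of the two billiards.
\end{abstract}

Two bounded planar domains (billiards) are isospectral if their Laplace
operators have the same eigenvalues with the same multiplicities. Kac asked
whether such domains must be congruent \cite{Kac}. Gordon, Webb and Wolpert
\cite{GWW} showed that they need not be, using an orbifold version
\cite{Ber} of Sunada's theorem \cite{Sun}. Their billiards consist of seven
copies of a tile, glued by reflections, and a constant matrix transplants the
eigenfunctions of one billiard to the other. Buser, Conway, Doyle and Semmler
found seventeen families of this kind, with 7, 13, 15 or 21 tiles
\cite{BCDS}; see also \cite{OS}.

Giraud \cite{Gir05} showed that in all these families the transplantation
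matrix can be taken to be the point-block incidence matrix of a finite
projective space (FPS). He left open whether there exist isospectral
billiards that do not rely on this duality. Later work pointed towards a
negative answer. Among unfoldings along a tree, nothing new is found when the
gluings generate a group $PSL_n(q)$ \cite{Tha06}, or any doubly transitive
group \cite{ST}. Further pairs can be produced by subdividing the tile
\cite{Her}, but they rest on the same geometries. To our knowledge no
connected planar pair of another origin has been published (see the accounts
in \cite{GT, Tha15}).

Simpler examples, based on dihedral groups, exist if one changes the problem.
The billiards may be allowed to be disconnected \cite{Cha, Par}, or to carry
Dirichlet conditions on some sides and Neumann conditions on others
\cite{JLNP, LPP, BPB, Her}. In this letter we show that the dihedral
mechanism also solves the original problem, once it is combined with a
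rotation of the tile. The simplest example is drawn in Fig.~\ref{pair}, and
the general result is the following.

\medskip
{\scshape Theorem.} {\it For every even $N\geq 4$ there are two simple
polygons $\Omega_1$ and $\Omega_2$, each unfolded from $N$ copies of the same
convex tile, with the following properties.

(i) They are isospectral for Dirichlet conditions and for Neumann conditions.

(ii) They are not congruent. Moreover, there is no polygon $P$ for which
unfoldings of $\Omega_1$ and $\Omega_2$ from $P$ admit a transplantation
matrix. In particular the pair cannot be obtained from the incidence matrix
of any FPS.

For $N=4$, the billiards can be chosen to be the doubles of a single polygon
across two of its sides. One and the same tile serves for all $N$ divisible
by 4.}
\medskip

The number of reflected copies of a polygon needed to build an isospectral
pair is thus reduced from seven to two, which is the least possible.

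\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x={(0.75cm,0cm)},y={(0.375cm,0.6495cm)}]
\begin{scope}
\fill[black!15] (1,0)--(2,0)--(3,1)--(2,2)--(0,3)--(0,2)--cycle;
\draw[thick] (2,-2)--(3,-3)--(4,-2)--(4,-1)--(2,0)--(3,1)--(2,2)--(-2,4)
--(-3,4)--(-2,2)--(-4,3)--(-4,2)--(-3,0)--(-2,0)--(0,2)--cycle;
\draw[dashed] (1,0)--(2,0) (0,2)--(0,3) (-1,1)--(-2,2);
\node at (1.35,0.35) {$a$};
\node at (-0.35,2.7) {$b$};
\node at (-1.7,1.35) {$a$};
\node at (0,-1.5) {$\Omega_1$};
\end{scope}
\begin{scope}[xshift=6.6cm]
\fill[black!15] (1,0)--(2,0)--(3,1)--(2,2)--(0,3)--(0,2)--cycle;
\draw[thick] (1,0)--(2,0)--(3,1)--(2,2)--(-2,4)--(-3,4)--(-2,2)--(-4,3)
--(-4,2)--(-2,-2)--(-1,-3)--(0,-2)--(0,-1)--(-2,0)--(0,2)--cycle;
\draw[dashed] (0,2)--(0,3) (-1,1)--(-2,2) (-2,0)--(-3,0);
\node at (-0.35,2.7) {$b$};
\node at (-1.7,1.35) {$a$};
\node at (-2.3,-0.4) {$b$};
\node at (2,-1.5) {$\Omega_2$};
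\end{scope}
\end{tikzpicture}
\end{center}
\caption{Two isospectral billiards made of four hexagons. The shaded tile is
invariant under a rotation of order 3 and has no mirror symmetry.}
\label{pair}
\end{figure}

\subsection*{Unfolded billiards.}
By a polygon we mean a compact connected region bounded by finitely many
disjoint simple closed broken lines. A polygon $\Omega$ is {\it unfolded}
from a polygon $P$ if it is the union of isometric copies
$g_1P,\ldots,g_KP$ with disjoint interiors, and if, whenever $g_iP$ and
$g_jP$ share a segment, $g_jg_i^{-1}$ is the reflection in the line of that
segment. The two copies then share a whole side $g_i(\mu)=g_j(\mu)$, and we
say that they are {\it glued along} $\mu$. As in \cite{OS, Gir05}, each side
$\mu$ of $P$ gives a $K\times K$ permutation matrix $M^{(\mu)}$, which
exchanges the copies glued along $\mu$ and fixes the others. If a second
billiard is unfolded from $P$ with matrices $\mt^{(\mu)}$, a
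{\it transplantation matrix} is an invertible matrix $X$ such that
$XM^{(\mu)}=\mt^{(\mu)}X$ for all $\mu$.

We treat both boundary conditions at once, setting $\sigma=1$ in the Neumann
case and $\sigma=-1$ in the Dirichlet case. Let $S=(S^{(\mu)})$ be any family
of symmetric orthogonal $d\times d$ matrices indexed by the sides of $P$. The
quadratic form $\int_P|\nabla\psi|^2$ on the space
\begin{equation}
\label{domain}
\{\psi\in H^1(P;\rr^d):\ \psi=\sigma S^{(\mu)}\psi
\text{ on each side }\mu\}
\end{equation}
is closed, and defines a self-adjoint operator with compact resolvent. We
write $\spec S$ for its spectrum. Spectra and their unions are always counted
with multiplicity.

The spectrum of an unfolded billiard is $\spec M$. Indeed, to a function
$\Psi$ on $\Omega$ associate the vector with components
$\psi_i=\epsilon_i\Psi\circ g_i$, where $\epsilon_i=1$ if $g_i$ preserves
orientation and $\epsilon_i=\sigma$ otherwise. This map preserves the $L^2$
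norm and the quadratic form. On a glued side, the condition in
(\ref{domain}) says that the two traces of $\Psi$ agree. On a free side it is
empty if $\sigma=1$, and says that $\Psi$ vanishes if $\sigma=-1$. So
(\ref{domain}) is the image of $H^1(\Omega)$ in the first case and of
$H^1_0(\Omega)$ in the second.

Three rules follow directly from (\ref{domain}).
\begin{itemize}
\item[(R1)] Conjugating all the $S^{(\mu)}$ by one orthogonal matrix does not
change the spectrum.
\item[(R2)] The spectrum of an orthogonal direct sum of families is the union
of their spectra.
\item[(R3)] If $r$ is a symmetry of $P$, moving each matrix from side $\mu$
to side $r(\mu)$ does not change the spectrum. The corresponding map is
$\psi\mapsto\psi\circ r^{-1}$.
\end{itemize}
Ordinary transplantation is rule (R1). Applied to a whole billiard, (R3) only
produces a congruent one. Our construction applies it to a single summand.

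\subsection*{Chains of tiles.}
Let $F$ be a polygon, let $a$ and $b$ be two of its sides, and let $N\geq2$
be even. Consider the permutation matrices
\[
A=(1\;2)(3\;4)\cdots(N-1\;\;N),\qquad B=(2\;3)(4\;5)\cdots(N-2\;\;N-1),
\]
with $B=I$ if $N=2$. The {\it chain} $C_N(a,b)$ is the family that has $A$ on
side $a$, $B$ on side $b$ and $I$ on the other sides. It describes $N$ tiles
glued in a row along $a,b,a,\ldots,a$. Likewise $C_N(b,a)$ describes the
gluings $b,a,b,\ldots,b$. We write $F_a$ for the scalar family equal to $-1$
on $a$ and to $1$ elsewhere. This is the tile with the opposite boundary
condition on side $a$.

The matrix $T=A+B$ satisfies
\begin{equation}
\label{intertwine}
TA=BT,\qquad TB=AT.
\end{equation}
It is the incidence matrix between the vertices and the edges of an $N$-gon.
Unlike the incidence matrix of a FPS, it is singular. We have
$(Tu)_i=u_{i-1}+u_{i+1}$, with the conventions $u_0=u_1$ and $u_{N+1}=u_N$.
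A vector in the kernel is therefore determined by $u_1$, and since $N$ is
even the kernel is spanned by
\begin{equation}
\label{kernel}
v=(1,-1,-1,1,1,-1,-1,\ldots)^t,\qquad Av=-v,\qquad Bv=v.
\end{equation}
Let $\Pi=vv^t/N$ be the orthogonal projector onto this kernel. Let
$U=Tf(T^2)$, where $f(t)=t^{-1/2}$ for $t>0$ and $f(0)=0$. The matrix $T$ is
symmetric, and by (\ref{intertwine}) its square commutes with $A$ and $B$.
Hence $U$ is symmetric and
\begin{equation}
\label{unitary}
UA=BU,\qquad UB=AU,\qquad U^2=I-\Pi,\qquad U\Pi=0.
\end{equation}

\medskip
{\scshape Proposition 1.} {\it The chains $C_N(a,b)$ and $C_N(b,a)$ are
isospectral if and only if $\spec F_a=\spec F_b$. In particular, if they are
isospectral for one even $N$, they are isospectral for every even $N$.}

\medskip
{\it Proof.} Both chains respect the decomposition
$\rr^N=v^\perp\oplus\rr v$. By (\ref{unitary}), $U$ is an orthogonal map of
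$v^\perp$ that conjugates one chain to the other, so these summands have a
common spectrum $\Sigma$. By (\ref{kernel}), the remaining summands are $F_a$
and $F_b$. Thus
\begin{equation}
\label{split}
\spec C_N(a,b)=\Sigma\cup\spec F_a,\qquad
\spec C_N(b,a)=\Sigma\cup\spec F_b.
\end{equation}
All multiplicities are finite, so $\Sigma$ can be cancelled.\eop

Relation (\ref{split}) is a form of the known dihedral mechanism. For $N=4$
it is equivalent to the main construction of Levitin, Parnovski and
Polterovich \cite{LPP}, and for a half-square tile it gives Chapman's
disconnected pair \cite{Cha}. Longer chains with mixed conditions are treated
in \cite{LPP, BPB, Her}. In these works the unequal terms $\spec F_a$ and
$\spec F_b$ are either balanced by a second connected component or avoided by
mixing boundary conditions. We make them equal instead.

\medskip
{\scshape Proposition 2.} {\it If a symmetry $r$ of $F$ takes $a$ to $b$,
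then $C_N(a,b)$ and $C_N(b,a)$ are isospectral. Their eigenfunctions are
related by the unitary map}
\begin{equation}
\label{transplant}
\psi^{(2)}(x)=U\psi^{(1)}(x)+\Pi\,\psi^{(1)}(r^{-1}x).
\end{equation}

{\it Proof.} Rule (R3) gives $\spec F_a=\spec F_b$. The map
(\ref{transplant}) is the direct sum of (R1) on $v^\perp$ and (R3) on
$\rr v$.\eop

If $r$ is a reflection or a half-turn, it also takes $b$ to $a$, and the two
billiards are congruent. A rotation of order at least 3 takes $a$ to $b$
without taking $b$ back to $a$. This is the case we use.

\subsection*{Building the billiards.}
Let $n\geq3$ be odd, let $\Delta$ be a regular $n$-gon, and let $\rho$ be its
rotation by $2\pi/n$. From now on the tile $F$ is a convex $\rho$-invariant
polygon obtained by cutting off the corners of $\Delta$. More precisely,
$F\subset\Delta$ meets each side of $\Delta$ in a segment of positive length
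that contains no vertex of $\Delta$. We call these $n$ sides of $F$ its
{\it mirrors}. Any mirror is taken to any other by a power of $\rho$.

{\it Fans.} Choose a mirror $a$, and put $r=\rho^{(n+1)/2}$ and $b=r(a)$. The
outward normals of $a$ and $b$ make an angle $\pi-\pi/n$. So $F$ lies in a
wedge of angle $\pi/n$ bounded by the lines of $a$ and $b$, and it does not
contain the apex $O$. Reflecting alternately in $a$ and $b$ puts the
successive tiles in successive wedges around $O$. If $4\leq N\leq 2n-2$, the
total angle is less than $2\pi$. Consecutive tiles then meet exactly along a
mirror, and the other pairs of tiles are disjoint. Hence $C_N(a,b)$ and
$C_N(b,a)$ describe two simple polygons $\Omega_1$ and $\Omega_2$, which are
isospectral by Proposition 2. Every even $N\geq4$ occurs if $n$ is large
enough.

{\it Doubles.} Let $n=3$, and let $c=r^{-1}(a)$ be the third mirror. Let $H$
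be the union of $F$ and its mirror image in $a$. The double of $H$ across $b$
has gluings $a,b,a$, so it is the fan $\Omega_1$ with $N=4$. The double of
$H$ across $c$ has gluings $a,c,a$, which $r$ turns into $b,a,b$, so it is
congruent to $\Omega_2$. Thus two doubles of the polygon $H$ are isospectral.

{\it Zigzags.} Still with $n=3$, let $\bar c$ be the side of $H$ that is the
mirror image of $c$ in $a$. The doubles of $H$ across $c$ and across $\bar c$
are congruent. So the chains $C_2(b,\bar c)$ and $C_2(\bar c,b)$ on the tile
$H$ are isospectral. By Proposition 1, the same holds for $C_K(b,\bar c)$ and
$C_K(\bar c,b)$ for every even $K$. The polygon $H$ lies in a rhombus made of
two copies of $\Delta$, with $b$ and $\bar c$ on opposite sides. Successive
copies of $H$ therefore lie in successive parallel strips, and meet only
along the glued sides. We obtain isospectral simple polygons $\Omega_1$ and
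$\Omega_2$ made of $N=2K$ copies of $F$, for every $N$ divisible by 4. Their
gluings are $a,b,a,c,a,\ldots,b,a$ and $a,c,a,b,a,\ldots,c,a$.

{\it An explicit pair.} Let $\omega=e^{i\pi/3}$, and write $(p,q)$ for the
point $p+q\omega$. Take for $\Delta$ the triangle with vertices
$0,4,4\omega$, so that $\rho(z)=4+\omega^2z$. The hexagon $F$ with vertices
\[
(1,0),\ (2,0),\ (3,1),\ (2,2),\ (0,3),\ (0,2)
\]
is $\rho$-invariant. Its sides have lengths $1$ and $\sqrt3$ alternately, and
its angles are $\pi/2$ and $5\pi/6$ alternately. With $a=[1,2]$ and
$b=[2\omega,3\omega]$, the two fans with $N=4$ are the polygons of
Fig.~\ref{pair}, whose vertices are
\begin{align*}
\Omega_1:\ &(2,-2),(3,-3),(4,-2),(4,-1),(2,0),(3,1),(2,2),(-2,4),\\
&(-3,4),(-2,2),(-4,3),(-4,2),(-3,0),(-2,0),(0,2);\\
\Omega_2:\ &(1,0),(2,0),(3,1),(2,2),(-2,4),(-3,4),(-2,2),(-4,3),\\
&(-4,2),(-2,-2),(-1,-3),(0,-2),(0,-1),(-2,0),(0,2).
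\end{align*}
Each has exactly three sides of length $2\sqrt3$. In $\Omega_1$ two of them
meet at $(0,2)$, whereas in $\Omega_2$ they are pairwise disjoint. The two
billiards are therefore not congruent.

\subsection*{Absence of transplantation matrices.}
It remains to prove part (ii) of the theorem. The difficulty is that a
billiard can be unfolded from several different polygons, so that a FPS might
be hidden in another decomposition. We exclude this for generic tiles.

Take for mirrors the middle thirds of the sides of $\Delta$. Join the end of
one mirror to the beginning of the next by a broken line with three
intermediate vertices $x_1,x_2,x_3$, and complete the boundary of $F$ by
rotation. The triples $(x_1,x_2,x_3)$ for which $F$ is a convex $5n$-gon with
all angles less than $\pi$ form a non-empty open subset of $\rr^6$. Let
$\theta_k$ be the angle of $F$ at $x_k$, and let $\theta_0$ and $\theta_4$ be
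its angles at the two ends of the broken line. Then
\begin{equation}
\label{angles}
\theta_0+\theta_1+\theta_2+\theta_3+\theta_4=(5-2/n)\pi .
\end{equation}
Let $\Gamma$ be the countable group generated by $\rho$ and the reflections
in the sides of $\Delta$. It does not depend on the $x_k$. We call $F$
{\it generic} if the following two conditions hold.
\begin{itemize}
\item[(G1)] The angles $\theta_0,\ldots,\theta_4$ are linearly independent
over $\mathbb{Q}$.
\item[(G2)] If an isometry $\phi$ of the plane satisfies
$\phi(\gamma_kx_k)=\gamma_k'x_k$ for $k=1,2,3$, with
$\gamma_k,\gamma_k'\in\Gamma$, then $\phi=\gamma_3'\gamma_3^{-1}$.
\end{itemize}

Almost every tile is generic. For (G1), note that the directions of the four
segments of the broken line can be varied independently, since their lengths
can be adjusted to keep the endpoints fixed. So the angles define an open
real-analytic map into the hyperplane (\ref{angles}), and each non-trivial
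rational relation between them holds only on a null set. For (G2), fix the
six elements of $\Gamma$. For almost every $(x_1,x_2)$ we have
$\gamma_1x_1\neq\gamma_2x_2$, and then at most two isometries $\phi$ satisfy
the first two equations. For each of them, either
$\phi=\gamma_3'\gamma_3^{-1}$, or the third equation confines $x_3$ to the
fixed set of a non-trivial isometry. Fubini's theorem and the countability of
$\Gamma$ give the claim.

By (G1) and (\ref{angles}), each $\theta_k$ is incommensurable with $\pi$ and
with the other four angles. Also, the only symmetries of a generic tile are
the powers of $\rho$. Indeed, a reflection would reverse the cyclic order of
the five distinct angles, and the rotations of $F$ act freely on the $n$
vertices of angle $\theta_1$.

\medskip
{\scshape Proposition 3.} {\it Let $\Omega$ be a fan or a zigzag with tiles
$h_1F,\ldots,h_NF$, where $F$ is generic. If $\Omega$ is unfolded from a
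polygon $P$, then every copy of $P$ is a union of tiles $h_iF$.}

\medskip
{\it Proof.} Place $\Omega$ so that all the $h_i$ belong to $\Gamma$. The
copies of $P$ containing a point $z$ form consecutive sectors at $z$. Two
neighbouring sectors are exchanged by a reflection fixing $z$, so all the
sectors have the same angle. This angle is therefore the total angle of
$\Omega$ at $z$ divided by an integer.

The possible total angles are $2\pi$, $\pi$, $2\theta_0$, $2\theta_4$ and
$\theta_0,\ldots,\theta_4$. For $k=1,2,3$, the total angle is commensurable
with $\theta_k$ exactly at the vertices $h_i\rho^lx_k$, which we call
vertices of type $k$. Looking at one such vertex, we see that $P$ has a
corner $p_k$ whose angle is commensurable with $\theta_k$. It follows that in
every copy of $P$ the corner $p_k$ lies at a vertex of type $k$.

Let $s$ be the reflection relating two glued copies of $P$. For each
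$k=1,2,3$ it takes a vertex of type $k$ to a vertex of type $k$. By (G2),
\[
s=h_j\rho^lh_i^{-1}
\]
for some $i,j,l$. We claim that the axis of $s$ meets the interior of no
tile.

{\it If $\Omega$ is a fan}, then $i-j$ is odd, because $s$ reverses
orientation. Moreover $s$ takes the centre of tile $i$ to the centre of tile
$j$. The centre of $F$ is equidistant from the lines of $a$ and $b$. So, with
polar angles measured from the first ray of the fan, these two centres are at
angles $(i-\frac12)\pi/n$ and $(j-\frac12)\pi/n$, at the same distance from
$O$. The axis of $s$ is their perpendicular bisector, which is the line
through $O$ at angle $(i+j-1)\pi/(2n)$. This angle is a multiple of $\pi/n$,
so the line avoids the interiors of all the wedges.

{\it If $\Omega$ is a zigzag}, then $n=3$, and $\Gamma$ preserves the
tessellation of the plane by reflected copies of $\Delta$. The reflections in
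the sides of $\Delta$ generate a subgroup that acts simply transitively on
the triangles and is normalized by $\rho$. Hence the stabilizer of a triangle
in $\Gamma$ consists of three rotations. If the axis of $s\in\Gamma$ met the
interior of a triangle, $s$ would stabilize that triangle, which is
impossible.

The boundaries of the copies of $P$ are contained in the union of
$\partial\Omega$ and of these axes. So they avoid the interior of every tile,
and each tile lies in a single copy of $P$.\eop

{\scshape Proposition 4.} {\it Let $\Omega_1,\Omega_2$ be a pair of fans or
of zigzags built on a generic tile. No unfoldings of $\Omega_1$ and
$\Omega_2$ from a common polygon admit a transplantation matrix. In
particular $\Omega_1$ and $\Omega_2$ are not congruent.}

\medskip
{\it Proof.} For an unfolding from $F$, let $\nu(e)$ be the number of gluings
along the side $e$ of $F$. By Proposition 3, every unfolding of $\Omega_1$ or
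$\Omega_2$ from $F$ has the same tiles as the one we constructed. Its
isometries are then $h_i\gamma_i$, with $\gamma_i$ a symmetry of $F$.
Adjacent tiles are related by the same reflection in both unfoldings, so
$\gamma_i$ does not depend on $i$. Thus each billiard determines its function
$\nu$ up to a power of $\rho$.

For fans with $N=2m\geq4$, the non-zero values $(\nu(a),\nu(b))$ are
$(m,m-1)$ for $\Omega_1$ and $(m-1,m)$ for $\Omega_2$. A rotation matching
them would exchange $a$ and $b$, which is impossible because $n$ is odd. For
zigzags with $N=4m$, the values $(\nu(a),\nu(b),\nu(c))$ are $(2m,m,m-1)$ and
$(2m,m-1,m)$. A rotation matching them would fix $a$ and exchange $b$ and
$c$, which is again impossible. So no unfoldings of $\Omega_1$ and $\Omega_2$
from $F$ have the same function $\nu$.

Suppose now that both billiards are unfolded from $K$ copies of $P$, and that
there is a transplantation matrix. The number of gluings along a side $\mu$
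of $P$ is $(K-\tr M^{(\mu)})/2$. Conjugate matrices have equal traces, so
this number is the same for both billiards. By Proposition 3, $P$ is
congruent to a union of consecutive tiles of $\Omega_1$, and is therefore
itself unfolded from $F$. Insert this unfolding in every copy of $P$. This
gives unfoldings of both billiards from $F$, because two copies of $F$ facing
each other across a glued side of $P$ are exchanged by the reflection in that
side. In these unfoldings $\nu(e)$ is the sum of two terms. The first is $K$
times the number of gluings along $e$ inside $P$. The second is the sum, over
the copies of $e$ lying on $\partial P$, of the number of gluings along the
side of $P$ that contains the copy. Both terms are the same for $\Omega_1$
and $\Omega_2$, which contradicts the previous paragraph.

Finally, congruent billiards would be unfolded from one copy of $P=\Omega_1$,
with the transplantation matrix $X=(1)$.\eop

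This completes the proof of the theorem. The pairs escape the classifications
of \cite{OS, Gir05, Tha06, ST} because the map (\ref{transplant}) involves
the values of an eigenfunction at two different points of the tile, $x$ and
$r^{-1}x$. They do not escape Sunada's method in its orbifold form. The two
fans cover the orbifold $F/\langle\rho\rangle$, which has a cone point, with
$nN$ sheets, and (\ref{transplant}) intertwines the two permutation
representations. The group involved is a subgroup of the wreath product of
the dihedral group $\langle A,B\rangle$ by $\mathbb{Z}/n\mathbb{Z}$. It is
therefore solvable, whereas the groups of the seventeen classical families
are non-abelian simple.

\subsection*{Green functions and diffractive orbits.}
For pairs coming from a FPS, the incidence matrix yields relations between
the Green functions and between the diffractive orbits of the two billiards
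\cite{Gir04, Gir05}. We derive the analogous relations for fans.

Fix an energy outside the spectrum. For $x,y\in F$, let $G^{(1)}(x,y)$ be the
$N\times N$ matrix whose entry $(i,j)$ is $\epsilon_i\epsilon_j$ times the
Green function of $\Omega_1$ between the point $x$ of tile $i$ and the point
$y$ of tile $j$. Define $G^{(2)}$ in the same way. These matrices commute
with $\Pi$, by the decomposition used in Proposition 1. Conjugating the
resolvent by the unitary map (\ref{transplant}) therefore gives
\begin{equation}
\label{green}
G^{(2)}(x,y)=U\,G^{(1)}(x,y)\,U+\Pi\,G^{(1)}(r^{-1}x,r^{-1}y)\,\Pi .
\end{equation}
For $N=4$ we have $T^2=2I+\frac12J-\frac12vv^t$, where $J$ is the matrix with
all entries equal to 1. Since $TG^{(1)}=G^{(2)}T$ by (\ref{intertwine}), we
obtain
\[
T\,G^{(1)}\,T=2\,G^{(2)}+\tfrac12\,G^{F}J-\tfrac12\,G^{F_b}\,vv^t,
\]
where $G^F$ and $G^{F_b}$ are the Green functions of the tile and of the
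mixed problem $F_b$. The first two terms have the same form as in
\cite{Gir05}. The third comes from the kernel of $T$ and has no counterpart
for a FPS.

Consider finally a billiard trajectory in $F$ that is reflected on the sides
$w=(\mu_1,\ldots,\mu_p)$ and meets no corner, except possibly at its ends. It
lifts to a trajectory of $\Omega_1$ from tile $j$ to tile $i$ exactly when
the entry $(i,j)$ of $M_w=M^{(\mu_p)}\cdots M^{(\mu_1)}$ is 1. The same holds
for $\Omega_2$ with $\mt_w$. Let $|w|_a$ and $|w|_b$ be the numbers of
occurrences of $a$ and $b$ in $w$. By (\ref{kernel}),
$M_wv=(-1)^{|w|_a}v$ and $\mt_wv=(-1)^{|w|_b}v$. Since $|r^{-1}w|_a=|w|_b$,
relations (\ref{unitary}) give
\begin{equation}
\label{orbits}
\mt_w=U M_w U+\Pi M_{r^{-1}w}\Pi .
\end{equation}
In this sense a diffractive orbit of $\Omega_2$ is a superposition of orbits
of $\Omega_1$ of the same length, joining corners of tiles. Some of them lie
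above the same trajectory in $F$, and the others above the rotated
trajectory. Taking traces in (\ref{orbits}) yields
\[
\tr\mt_w-\tr M_w=(-1)^{|w|_b}-(-1)^{|w|_a}.
\]
A periodic trajectory of the tile may thus have different numbers of closed
lifts in the two billiards, which cannot happen when a transplantation matrix
exists. The right-hand side vanishes, however, when it is summed over the $n$
rotated copies $\rho^lw$ of the trajectory. These copies all have the same
length. Hence the periodic orbits that avoid the corners of the tiles,
repetitions included, have the same set of lengths in $\Omega_1$ and in
$\Omega_2$.

\end{document}
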